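\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fam}{\mathscr F}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Roots and finite-index extensions of factors of iid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Ornstein's theory, a transformation is a factor of iid as soon as one of its powers is. We show that the corresponding statement for subgroups of finite index fails for non-amenable groups, and we describe how it can fail. For an infinite group with property (T), any family of subgroups of a finite quotient that is closed under conjugation and under taking subgroups is the set of subgroups along which some free mixing action is a factor of iid. For $F_2\times\Z$, the set of all $m$ such that $F_2\times m\Z$ acts as a factor of iid can be the set of multiples of any finite list of numbers. The examples are twisted quotients of Bernoulli shifts built from free products of profinite groups.
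\end{abstract}

\maketitle

\section*{Introduction}

A probability measure preserving action of a countable group $\Gamma$ is a \emph{factor of iid} if it is a factor of the Bernoulli shift $[0,1]^\Gamma$. For $\Gamma=\Z$, these actions are well understood. Ornstein proved that factors of Bernoulli shifts are Bernoulli \cite{Orn70} and that roots of Bernoulli shifts are Bernoulli, see \cite{Orn74}. In particular, if $T^m$ is a factor of iid for some $m\ge1$, then so is $T$.

For non-amenable groups, the two notions separate. Popa showed that if $\Gamma$ is infinite and has property (T), then the quotient of $\mathbb T^\Gamma$ by the constant configurations is not a Bernoulli shift \cite{Pop06}; see also \cite{PV08,Aus16}. Factors of iid then form a class of their own, studied in both ergodic theory and probability \cite{Lyo17,Bow19}. The class is closed under restricting to subgroups. The converse is the non-amenable form of the root problem for this class:
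\begin{quote}
If a subgroup of finite index acts as a factor of iid, does the whole group act as a factor of iid?
\end{quote}
The hypothesis forces the action to be mixing, so periodic processes give no counterexamples. Informally, we ask whether an invariant process can become easier to generate when the vertices of the Cayley graph are given a fixed periodic colouring.

We answer the question in the negative. In fact, in two settings we show that the obvious restrictions on the set of ``good'' subgroups are the only ones. The first setting is closest to Ornstein's. It concerns roots of a single transformation that commutes with an action of the free group $F_2$. We call an action \emph{finite-valued} if it is isomorphic to a shift-invariant measure on $\Sigma^\Gamma$ for a finite set $\Sigma$.

\begin{customthm}{A}[Theorem \ref{T.roots}]
\label{T.A}
Let $m_1,\dots,m_r$ be positive integers. There is a free mixing finite-valued action of $F_2\times\Z$ such that, for every $m\ge1$, its restriction to $F_2\times m\Z$ is a factor of iid if and only if $m$ is divisible by one of the $m_i$.
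\end{customthm}

The second setting is that of groups with property (T). By a \emph{family} in a finite group we mean a non-empty set of subgroups closed under conjugation and under taking subgroups.

\begin{customthm}{B}[Theorem \ref{T.kazhdan}]
\label{T.B}
Let $\Gamma$ be an infinite group with property {\rm(T)}, let $q\colon\Gamma\to G$ be a homomorphism onto a finite group, and let $\Fam$ be a non-empty set of subgroups of $G$. The following are equivalent.
\begin{enumerate}
\item $\Fam$ is a family.
\item There is a free mixing finite-valued action of $\Gamma$ whose restriction to $q^{-1}(H)$ is a factor of iid precisely for $H\in\Fam$.
\item There is a free mixing action of $\Gamma$ whose restriction to an arbitrary subgroup $\Lambda$ of finite index is a factor of iid precisely when $q(\Lambda)\in\Fam$.
\end{enumerate}
\end{customthm}

So, for such a group, the answer to the question is negative for \emph{every} proper subgroup of finite index (Corollary \ref{C.every}). We also obtain an infinite residually finite group with an action that is not a factor of iid, although its restrictions to all proper subgroups of finite index are (Corollary \ref{C.all}).

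Both theorems come from one construction, described in Section \ref{sec.twist}. Given a homomorphism $q\colon\Gamma\to G$ and a compact group $P$ mapping onto $G$, we define an action $X(q,P)$ of $\Gamma$. It turns our question into a lifting problem for homomorphisms.

\begin{customthm}{C}[Theorem \ref{T.lift}]
\label{T.C}
Let $\Lambda$ be an infinite subgroup of $\Gamma$. If $q|_\Lambda$ lifts to a homomorphism $\Lambda\to P$, then $\Lambda$ acts on $X(q,P)$ as a factor of iid. The converse holds if $\Lambda$ has property {\rm(T)} or is a direct product of a non-amenable group and an infinite group.
\end{customthm}

For trivial $G$, the action $X(q,P)$ is the quotient of a Bernoulli shift by a compact group, as studied by Popa \cite{Pop06} and by Popa and Vaes \cite{PV08}. This is the closest earlier work. As in \cite{PV08}, our analytic tool is Popa's cocycle superrigidity \cite{Pop07,Pop08}. Those quotients are factors of iid by definition. The twist by $q$ keeps this property on $\ker q$ and can destroy it on larger subgroups.

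In Section \ref{sec.free}, we choose $P$ so that the lifting problem is solvable on prescribed subgroups only. Playing property (T) against a free presentation is an idea that goes back to Connes and Jones \cite{CJ85}. We use a profinite form of it, together with a theorem of Herfort and Ribes \cite{HR85}. Theorems \ref{T.A} and \ref{T.B} are proven in Section \ref{sec.results}.

Two related questions are not settled here: the case where $\Gamma$ is a free group, and the variant in which ``factor of iid'' is replaced by ``isomorphic to a Bernoulli shift''. See Remark \ref{R.open}.

\section{Preliminaries}
\label{sec.prelim}

In this section, we fix the terminology and state the known results that we use.

\subsection{Factors of iid}
All actions are measure preserving actions of countable groups on standard probability spaces. An action is \emph{free} if every non-trivial element has a null set of fixed points. For a probability space $B$, the \emph{Bernoulli shift} is the action of $\Gamma$ on $B^\Gamma$ with the product measure given by $(\gamma y)(g)=y(\gamma^{-1}g)$. An action on $X$ is a \emph{factor of iid} if there is an equivariant measure preserving map $[0,1]^\Gamma\to X$. Every standard probability space is a measure preserving image of $[0,1]$, so any base may be used to establish this property.

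\begin{lem}
\label{L.obvious}
Suppose that $\Gamma$ acts on $X$ and that a subgroup $\Lambda$ acts as a factor of iid. Then so do all subgroups and all conjugates of $\Lambda$.
\end{lem}
\begin{proof}
The restriction of $[0,1]^\Lambda$ to a subgroup $\Lambda'$ is the Bernoulli shift with base $[0,1]^{\Lambda'\backslash\Lambda}$. For $\gamma\in\Gamma$, the map $x\mapsto\gamma x$ identifies the action of $\Lambda$ with the action of $\gamma\Lambda\gamma^{-1}$ along the isomorphism $\lambda\mapsto\gamma\lambda\gamma^{-1}$.
\end{proof}

\subsection{Cocycle superrigidity}
Let $\Lambda$ act on $Y$ and let $P$ be a compact metrizable group. A \emph{cocycle} is a measurable map $c\colon\Lambda\times Y\to P$ satisfying
$$c(\lambda_1\lambda_2,y)=c(\lambda_1,\lambda_2y)\,c(\lambda_2,y)$$
almost everywhere. We need the following special cases of Popa's theorems.

\begin{thm}[\cite{Pop07,Pop08}]
\label{T.Popa}
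Let $\Lambda$ be an infinite group with property {\rm(T)}, or a direct product of a non-amenable group and an infinite group. Put $Y=[0,1]^\Lambda$. For every cocycle $c\colon\Lambda\times Y\to P$ into a compact metrizable group, there are a measurable map $f\colon Y\to P$ and a homomorphism $\rho\colon\Lambda\to P$ such that
$$c(\lambda,y)=f(\lambda y)\,\rho(\lambda)\,f(y)^{-1}$$
for all $\lambda\in\Lambda$ and almost all $y\in Y$.
\end{thm}

Recall also that a group with property (T) is finitely generated and has finite abelianization, and that property (T) passes to subgroups of finite index \cite[Chapter~1]{BHV08}.

\subsection{Profinite groups}
\label{secc.prof}
Our reference is \cite{RZ10}. We write $\Z/n$ for the cyclic group, $\Z_\ell$ for the $\ell$-adic integers, and $\hat D$ for the profinite completion of a group $D$. If $K\subseteq D$ has finite index, then the closure of its image in $\hat D$ is $\hat K$. The completion of a free product $D_0*\cdots*D_k$ is the free profinite product of $\hat D_0,\dots,\hat D_k$.

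A profinite group $U$ is \emph{projective} if, for every surjection of finite groups $L'\to L$, every continuous homomorphism $U\to L$ lifts to a continuous homomorphism $U\to L'$.

\begin{prop}[{\cite[Sections 7.6 and 7.7]{RZ10}}]
\label{P.proj}
Every closed subgroup of a free profinite group is projective. In particular, free profinite groups are torsion-free.
\end{prop}

\begin{thm}[\cite{HR85}]
\label{T.HR}
Let $P$ be the free profinite product of profinite groups $P_0,\dots,P_k$.
\begin{enumerate}
\item Every finite subgroup of $P$ is conjugate to a subgroup of some $P_i$.
\item The centralizer in $P$ of a non-trivial element of $P_i$ is contained in $P_i$.
\end{enumerate}
\end{thm}

\section{Twisted quotients of Bernoulli shifts}
\label{sec.twist}

Throughout this section, $\Gamma$ is a countably infinite group, $G$ is a finite group and $q\colon\Gamma\to G$ is a homomorphism. We also fix a compact metrizable group $P$ and a continuous surjective homomorphism $p\colon P\to G$ with non-trivial kernel $A$. Each coset of $A$ is open in $P$, and we equip it with the normalized restriction of the Haar measure.

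\subsection{The construction}
Consider the product probability space
$$S:=\prod_{g\in\Gamma}p^{-1}(q(g))=\{s\colon\Gamma\to P\mid p\circ s=q\}.$$
So a point of $S$ is a lift of $q$ as a map of sets, chosen independently at every element of $\Gamma$. The group $A$ acts freely on $S$ by $(as)(g)=a\,s(g)$. We denote the orbit of $s$ by $[s]$.

\begin{defn}
\label{D.X}
Let $X(q,P):=A\backslash S$ with the quotient measure. For $\gamma\in\Gamma$, choose $\tilde\gamma\in p^{-1}(q(\gamma))$ and put
\begin{equation}
\label{eq.action}
\gamma[s]:=[\,g\mapsto\tilde\gamma\,s(\gamma^{-1}g)\,].
\end{equation}
\end{defn}

The map on $S$ appearing in \eqref{eq.action} permutes the coordinates and translates each of them, so it preserves the measure. It maps $A$-orbits to $A$-orbits since $A$ is normal in $P$. The induced map does not depend on the choice of $\tilde\gamma$. As $\tilde\gamma_1\tilde\gamma_2$ is a valid choice for $\gamma_1\gamma_2$, we obtain an action of $\Gamma$ on the compact metrizable space $X(q,P)$.

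The natural coordinates on $X(q,P)$ are the \emph{increments}
$$d_{g,h}([s]):=s(g)^{-1}s(h),\qquad g,h\in\Gamma.$$
They are well defined, and they separate points because $h\mapsto d_{1,h}([s])$ belongs to $[s]$. Directly from the definition, we have
\begin{equation}
\label{eq.incr}
d_{g,h}\,d_{h,k}=d_{g,k},\qquad
d_{g,h}(\gamma x)=d_{\gamma^{-1}g,\gamma^{-1}h}(x),\qquad
p(d_{g,h}(x))=q(g^{-1}h).
\end{equation}

\begin{prop}
\label{P.basic}
The action of $\Gamma$ on $X(q,P)$ is free and mixing. If $P$ is finite and $\Gamma$ is finitely generated, then it is finite-valued.
\end{prop}
\begin{proof}
Let $\gamma\ne1$. If $\gamma[s]=[s]$, then $s(\gamma g)s(g)^{-1}$ does not depend on $g$. Choose $g_1,g_2,\dots$ such that the pairs $\{g_i,\gamma g_i\}$ are disjoint. The elements $s(\gamma g_i)s(g_i)^{-1}$ are independent and Haar distributed on a coset of $A$. Since $A$ is non-trivial, the probability that they all coincide is zero. So the action is free.

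For a finite set $E\subseteq\Gamma$, let $V_E$ be the space of square-integrable functions of the increments $d_{g,h}$ with $g,h\in E$. The union of the spaces $V_E$ is dense in $L^2(X(q,P))$. Take $f_1,f_2\in V_E$. Viewed on $S$, the functions $f_1$ and $f_2\circ\gamma$ depend only on the coordinates in $E$ and in $\gamma^{-1}E$, respectively. Hence they are independent for all but finitely many $\gamma$, which proves mixing.

Finally, let $P$ be finite and let $R$ be a finite generating set of $\Gamma$. By \eqref{eq.incr}, the map
$$X(q,P)\to(P^R)^\Gamma,\qquad x\mapsto\bigl((d_{g,gr}(x))_{r\in R}\bigr)_{g\in\Gamma}$$
is equivariant. It is injective, since every increment is a product of the increments $d_{g,gr}$ and their inverses.
\end{proof}

\subsection{The lifting criterion}
By a \emph{lift} of a homomorphism $\varphi\colon\Delta\to G$ to $P$, we will always mean a homomorphism $\rho\colon\Delta\to P$ with $p\circ\rho=\varphi$.

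\begin{thm}
\label{T.lift}
Let $\Lambda$ be an infinite subgroup of $\Gamma$.
\begin{enumerate}
\item If $q|_\Lambda$ has a lift to $P$, then $\Lambda$ acts on $X(q,P)$ as a factor of iid.
\item Suppose that $\Lambda$ has property {\rm(T)} or is a direct product of a non-amenable group and an infinite group. If $\Lambda$ acts on $X(q,P)$ as a factor of iid, then $q|_\Lambda$ has a lift to $P$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), let $\rho$ be a lift. Write $\Gamma=\bigsqcup_{u\in T}\Lambda u$ and choose $\tilde u\in p^{-1}(q(u))$ for each $u\in T$. For $y\in A^\Gamma$, define
$$s_y(\lambda u):=\rho(\lambda)\,y(\lambda u)\,\tilde u,\qquad\lambda\in\Lambda,\ u\in T.$$
In each coordinate, this is a measure preserving bijection from $A$ onto $p^{-1}(q(\lambda u))$. So $y\mapsto s_y$ is a measure preserving bijection $A^\Gamma\to S$. For $\mu\in\Lambda$, we have
$$s_{\mu y}(\lambda u)=\rho(\lambda)\,y(\mu^{-1}\lambda u)\,\tilde u=\rho(\mu)\,s_y(\mu^{-1}\lambda u).$$
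Taking $\tilde\mu=\rho(\mu)$ in \eqref{eq.action}, we get $[s_{\mu y}]=\mu[s_y]$. Thus the action of $\Lambda$ on $X(q,P)$ is a factor of $A^\Gamma=(A^T)^\Lambda$.

For (2), put $Y=[0,1]^\Lambda$ and let $\Phi\colon Y\to X(q,P)$ be a $\Lambda$-equivariant map. Define
$$c(\lambda,y):=d_{\lambda^{-1},1}(\Phi(y)).$$
Writing $x=\Phi(y)$ and using \eqref{eq.incr}, we find
$$c(\lambda_1,\lambda_2y)\,c(\lambda_2,y)=d_{\lambda_2^{-1}\lambda_1^{-1},\lambda_2^{-1}}(x)\;d_{\lambda_2^{-1},1}(x)=c(\lambda_1\lambda_2,y).$$
So $c$ is a cocycle, and $p(c(\lambda,y))=q(\lambda)$. Let $f$ and $\rho$ be given by Theorem \ref{T.Popa}. Applying $p$, we obtain
\begin{equation}
\label{eq.proj}
q(\lambda)=p(f(\lambda y))\;p(\rho(\lambda))\;p(f(y))^{-1}.
\end{equation}
The subgroup $\Lambda_1:=\ker(q|_\Lambda)\cap\ker(p\circ\rho)$ has finite index in $\Lambda$. Hence it is infinite and acts ergodically on $Y$. By \eqref{eq.proj}, the function $p\circ f$ is $\Lambda_1$-invariant, so it equals $p(z)$ almost everywhere for some $z\in P$. Now \eqref{eq.proj} says that $\lambda\mapsto z\rho(\lambda)z^{-1}$ is a lift of $q|_\Lambda$.
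\end{proof}

\begin{ex}
\label{ex.pauli}
Let $\Gamma=F_2\times\Z=\langle a,b\rangle\times\langle t\rangle$. Let $P$ be the group of order eight generated by
$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
and put $G=P/\{\pm1\}$, $q(a)=q(b)=p(\sigma)$, $q(t)=p(\tau)$. A lift on $F_2\times m\Z$ must send $a$ to $\pm\sigma$ and $t^m$ to $\pm\tau^m$. So it exists if and only if $m$ is even. By Theorem \ref{T.lift}, the action on $X(q,P)$ is not a factor of iid. Its restriction to $F_2\times2\Z$ is a two-to-one factor of a Bernoulli shift with four symbols.
\end{ex}

\section{Prescribing the lifts}
\label{sec.free}

We now look for groups $P$ for which the lifting problem has no solutions other than those we ask for.

\begin{rem}
\label{R.abelian}
Abelian kernels do not suffice for this. If $A$ is a finite abelian group, then the obstruction to lifting $q$ is a class in $H^2(\Gamma,A)$. By the transfer, this class vanishes as soon as it vanishes on two subgroups of coprime indices. This rules out Theorem \ref{T.A} for $m_1=2$, $m_2=3$.
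\end{rem}

\subsection{The free extension associated to a family}

\begin{defn}
\label{D.P}
Let $\Fam=\{H_1,\dots,H_k\}$ be a family in a finite group $G$. Let $F$ be the free group on the set $G$ and put
$$D:=F*H_1*\cdots*H_k,\qquad P_\Fam:=\hat D.$$
The natural surjection $F\to G$ and the inclusions $H_i\to G$ define a homomorphism $D\to G$. We denote by $p\colon P_\Fam\to G$ its continuous extension, and put $A:=\ker p$.
\end{defn}

The group $D$ is finitely generated, so $P_\Fam$ is metrizable. The kernel $K$ of $D\to G$ has finite index and meets every conjugate of every $H_i$ trivially. By the Kurosh subgroup theorem, $K$ is a free group, and its rank is finite and non-zero. Therefore $A=\hat K$ is a non-trivial free profinite group.

Since $H_i$ is a subgroup of $P_\Fam$ on which $p$ is the identity, every homomorphism $\varphi\colon\Delta\to G$ with $\varphi(\Delta)\in\Fam$ has a lift to $P_\Fam$. We are going to prove the converse for two classes of groups $\Delta$.

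\begin{lem}
\label{L.finite}
If $L\subseteq P_\Fam$ is a finite subgroup, then $p(L)\in\Fam$.
\end{lem}
\begin{proof}
By Theorem \ref{T.HR}(1), $L$ is conjugate to a subgroup of $\hat F$ or of some $H_i$. In the first case, $L$ is trivial by Proposition \ref{P.proj}. In the second case, $p(L)$ is conjugate in $G$ to a subgroup of $H_i$.
\end{proof}

\begin{prop}
\label{P.fab}
Let $\Delta$ be a group all of whose subgroups of finite index have finite abelianization. If $\varphi\colon\Delta\to G$ has a lift to $P_\Fam$, then $\varphi(\Delta)\in\Fam$.
\end{prop}
\begin{proof}
Let $\rho$ be a lift, put $\Delta_0:=\ker\varphi$, and let $C\subseteq A$ be the closure of $\rho(\Delta_0)$. We claim that $C$ is trivial.

Otherwise, $C$ has a non-trivial finite continuous quotient, which contains a subgroup of some prime order $\ell$. Its preimage is an open subgroup $U\subseteq C$ with a continuous surjection $U\to\Z/\ell$. By Proposition \ref{P.proj}, this surjection lifts to a continuous homomorphism $U\to\Z/\ell^j$ for every $j$. The lift is onto, because no proper subgroup of $\Z/\ell^j$ maps onto $\Z/\ell$.

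Put $\Delta_1:=\Delta_0\cap\rho^{-1}(U)$. This subgroup has finite index in $\Delta$. Since $U$ is open in $C$, the image $\rho(\Delta_1)$ is dense in $U$. So $\Delta_1$ maps onto $\Z/\ell^j$ for every $j$, which contradicts the assumption.

Thus $\rho(\Delta)$ is finite, and Lemma \ref{L.finite} gives $\varphi(\Delta)=p(\rho(\Delta))\in\Fam$.
\end{proof}

\begin{prop}
\label{P.ab}
Let $\varphi\colon\Z^2\to G$ be a homomorphism with non-cyclic image. If $\varphi$ has a lift to $P_\Fam$, then $\varphi(\Z^2)\in\Fam$.
\end{prop}
\begin{proof}
Let $B\subseteq P_\Fam$ be the closure of the image of a lift. It is an abelian profinite group with two topological generators, and $p(B)=\varphi(\Z^2)$.

Suppose that $B$ is torsion-free. Then $B\cong\prod_\ell\Z_\ell^{d_\ell}$ with $d_\ell\le2$. As $B$ has a non-cyclic finite quotient, we have $d_\ell=2$ for some prime $\ell$. The intersection of this copy of $\Z_\ell^2$ with $A$ is open in it, so it is again isomorphic to $\Z_\ell^2$. By Proposition \ref{P.proj}, the group $\Z_\ell^2$ would be projective. But a surjection $\Z_\ell^2\to(\Z/\ell)^2$ does not lift to the Heisenberg group of order $\ell^3$, since preimages of a basis of $(\Z/\ell)^2$ never commute there.

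So $B$ contains a non-trivial element $z$ of finite order. By Theorem \ref{T.HR}(1) and since $\hat F$ is torsion-free, we can conjugate $B$ so that $z\in H_i$ for some $i$. As $B$ centralizes $z$, Theorem \ref{T.HR}(2) then gives $B\subseteq H_i$. Hence $\varphi(\Z^2)$ is conjugate to a subgroup of $H_i$.
\end{proof}

\subsection{Passing to finite groups}
To obtain finite-valued actions, we replace $P_\Fam$ by a finite quotient.

\begin{lem}
\label{L.compact}
Let $\varphi_i\colon\Delta_i\to G$ be finitely many homomorphisms defined on finitely generated groups, none of which has a lift to $P_\Fam$. Then there are a finite group $P$ and a surjection $P\to G$ with non-trivial kernel such that
\begin{enumerate}
\item every homomorphism to $G$ whose image belongs to $\Fam$ has a lift to $P$,
\item none of the $\varphi_i$ has a lift to $P$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose open normal subgroups $N_1\supseteq N_2\supseteq\cdots$ of $P_\Fam$ with trivial intersection and $N_1\subsetneq A$. Each $P_\Fam/N_j$ maps onto $G$ with non-trivial kernel and satisfies (1).

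Fix $i$. The lifts of $\varphi_i$ to $P_\Fam/N_j$ form a finite set, because $\Delta_i$ is finitely generated. These sets form an inverse system, whose limit is the set of lifts to $P_\Fam$. An inverse limit of non-empty finite sets is non-empty. So one of the sets is empty, and then so are all the later ones. Thus $P=P_\Fam/N_j$ satisfies (2) for $j$ large enough.
\end{proof}

\section{Realization results}
\label{sec.results}

\subsection{Roots of a transformation commuting with $F_2$}

\begin{thm}
\label{T.roots}
Let $m_1,\dots,m_r$ be positive integers. There is a free mixing finite-valued action of $F_2\times\Z$ such that, for every $m\ge1$, its restriction to $F_2\times m\Z$ is a factor of iid if and only if $m$ is divisible by one of the $m_i$.
\end{thm}
\begin{proof}
Write $F_2\times\Z=\langle a,b\rangle\times\langle t\rangle$ and $\Lambda_m:=F_2\times m\Z$. Let $n$ be the least common multiple of $m_1,\dots,m_r$. Put $G:=(\Z/n)^2$ and
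$$q(a)=q(b)=(1,0),\qquad q(t)=(0,1).$$
Then $G_m:=q(\Lambda_m)$ is generated by $(1,0)$ and $(0,m)$. Let $\Fam$ consist of all subgroups of $G_{m_1},\dots,G_{m_r}$. As $m_i$ divides $n$, we have $G_m\subseteq G_{m_i}$ if and only if $m_i$ divides $m$. So we need an action on which $\Lambda_m$ acts as a factor of iid precisely when $G_m\in\Fam$.

Let $\varphi_m\colon\Z^2\to G$ send the two generators to $(1,0)$ and $(0,m)$. Suppose that $G_m\notin\Fam$. Then $n$ does not divide $m$, so $G_m\cong\Z/n\times\Z/n'$ for a divisor $n'>1$ of $n$. This group is not cyclic, and by Proposition \ref{P.ab} the homomorphism $\varphi_m$ has no lift to $P_\Fam$. Since $\varphi_m$ depends only on $m$ modulo $n$, there are finitely many such homomorphisms. Apply Lemma \ref{L.compact} to them to get a finite group $P$.

By Proposition \ref{P.basic}, the action on $X(q,P)$ is free, mixing and finite-valued. If $G_m\in\Fam$, then $q|_{\Lambda_m}$ has a lift to $P$, and $\Lambda_m$ acts as a factor of iid by Theorem \ref{T.lift}(1). If $G_m\notin\Fam$, then $q|_{\Lambda_m}$ has no lift, since its restriction to $\langle a,t^m\rangle\cong\Z^2$ is $\varphi_m$. By Theorem \ref{T.lift}(2), the group $\Lambda_m$ does not act as a factor of iid.
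\end{proof}

\subsection{Groups with property (T)}

\begin{thm}
\label{T.kazhdan}
Let $\Gamma$ be an infinite group with property {\rm(T)}, let $q\colon\Gamma\to G$ be a homomorphism onto a finite group, and let $\Fam$ be a non-empty set of subgroups of $G$. The following are equivalent.
\begin{enumerate}
\item $\Fam$ is a family.
\item There is a free mixing finite-valued action of $\Gamma$ whose restriction to $q^{-1}(H)$ is a factor of iid precisely for $H\in\Fam$.
\item There is a free mixing action of $\Gamma$ whose restriction to an arbitrary subgroup $\Lambda$ of finite index is a factor of iid precisely when $q(\Lambda)\in\Fam$.
\end{enumerate}
\end{thm}
\begin{proof}
Each of (2) and (3) implies (1), by Lemma \ref{L.obvious} applied to the subgroups $q^{-1}(H)$.

Assume (1), and let $\Lambda\subseteq\Gamma$ have finite index. Then $\Lambda$ and all its subgroups of finite index have property (T), and hence finite abelianization. By Proposition \ref{P.fab}, the homomorphism $q|_\Lambda$ has a lift to $P_\Fam$ if and only if $q(\Lambda)\in\Fam$. By Theorem \ref{T.lift} and Proposition \ref{P.basic}, the action on $X(q,P_\Fam)$ satisfies (3).

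For (2), apply Lemma \ref{L.compact} to the restrictions of $q$ to the finitely generated groups $q^{-1}(H)$ with $H\notin\Fam$. We get a finite group $P$ such that $q|_{q^{-1}(H)}$ has a lift to $P$ if and only if $H\in\Fam$. Again by Theorem \ref{T.lift} and Proposition \ref{P.basic}, the action on $X(q,P)$ is as required.
\end{proof}

\begin{cor}
\label{C.every}
Let $\Gamma$ be an infinite group with property {\rm(T)} and let $\Lambda$ be a proper subgroup of finite index. There is a free mixing finite-valued action of $\Gamma$ that is not a factor of iid, but whose restriction to $\Lambda$ is.
\end{cor}
\begin{proof}
Let $G$ be the quotient of $\Gamma$ by the intersection of all conjugates of $\Lambda$. Let $\Fam$ consist of all subgroups of conjugates of $q(\Lambda)$. Then $G\notin\Fam$, and Theorem \ref{T.kazhdan} applies.
\end{proof}

\begin{cor}
\label{C.all}
There is an infinite residually finite group with a free mixing finite-valued action that is not a factor of iid, but whose restriction to every proper subgroup of finite index is.
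\end{cor}
\begin{proof}
Ershov \cite{Ers08} showed that, for every sufficiently large prime $\ell$, there is an infinite residually finite group $\Gamma$ with property (T) in which the order of every element is a power of $\ell$. All finite quotients of $\Gamma$ are $\ell$-groups. So every proper subgroup of finite index lies in a normal subgroup of index $\ell$. Apply Theorem \ref{T.kazhdan} to the non-trivial finite group $G=\Gamma/[\Gamma,\Gamma]\Gamma^\ell$ and the family of all its proper subgroups. The resulting action is a factor of iid along every normal subgroup of index $\ell$, and we conclude by Lemma \ref{L.obvious}.
\end{proof}

\begin{ex}
The group $\SL_3(\Z)$ maps onto $\SL_3(\Z/2)$, which has subgroups of index $7$ and $8$. Take the family of all proper subgroups. We obtain a finite-valued action of $\SL_3(\Z)$ that is a factor of iid along two subgroups of coprime indices, but is not a factor of iid.
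\end{ex}

\begin{rem}
Two actions are \emph{weakly isomorphic} if each is a factor of the other. A subgroup $\Lambda$ acts on $X$ as a factor of iid if and only if its action on $X\times[0,1]^\Gamma$ is weakly isomorphic to $[0,1]^\Lambda$. So our results also show that weak isomorphism with a Bernoulli shift does not pass from a subgroup of finite index to the whole group.
\end{rem}

\begin{rem}
\label{R.open}
If $\Gamma$ is a free group, then $q$ always has a lift, so the construction gives only factors of iid. We do not know the answer to the question from the introduction in this case. Nor do we know whether an action must be isomorphic to a Bernoulli shift when its restriction to a subgroup of finite index is, assuming that the action is free.
\end{rem}

\end{document}
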